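\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newenvironment{proof}{\par\noindent{\em Proof.} }{\hfill$\Box$\par\medskip}

\title{\sc On the Number of Toric Fano $d$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(d)$ be the number of isomorphism classes of smooth toric Fano
varieties of dimension $d$, or equivalently of Fano polyhedra in $\R^d$.
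Its value is known for $d\le 10$. We determine the exponent of its growth:
$\log N(d)=d^{1+o(1)}$. The main result is the upper bound
$\log N(d)\le d\exp(C\sqrt{\log d\,\log\log d})$, where $C$ is an absolute
constant.
\end{abstract}

\tableofcontents

\section{Introduction}

A Fano manifold is a smooth complex projective variety with ample
anticanonical class. In each dimension Fano manifolds form finitely many
deformation families \cite{KMM}, and one would like to know how many.

We study this question for toric Fano manifolds. Denote by $N(d)$ the number
of toric Fano $d$-folds up to biregular isomorphism. One has $N(2)=5$, and
$N(3)=18$ by the work of Batyrev \cite{bat1} and of K.~Watanabe and
M.~Watanabe \cite{wat}. The main theorem of Batyrev's paper \cite{bat} is a
list of $123$ toric Fano $4$-folds. Sato \cite{sato} found one more and proved
that $N(4)=124$. Computer classifications were then obtained by Kreuzer and
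Nill \cite{KN} for $d=5$, by {\O}bro \cite{obro} for $d\le 8$, by Lorenz and
Paffenholz \cite{LP} for $d=9$, and recently by Corey and Payne \cite{CP} for
$d=10$.

Much less is known for arbitrary $d$. Toric Fano $d$-folds correspond to
certain lattice polyhedra $P\subset\R^d$, called Fano polyhedra. Casagrande
\cite{cas} proved that $P$ has at most $3d$ vertices. {\O}bro \cite{obro}
showed that, in the basis given by a suitable facet, the coordinates of the
vertices are bounded by a polynomial in $d$. Together these results give
$\log N(d)=O(d^2\log d)$. Exponential lower bounds for $N(d)$ come from
products and from Fano Bott manifolds \cite{CLMP,moraga}. Moraga
\cite[\S2]{moraga} has drawn attention to the lack of precise asymptotic
bounds.

The main result of this paper (Theorem \ref{main}) states that, for all
$d\ge3$,
\[
\tfrac12\, d\log d-Cd\;\le\;\log N(d)\;\le\;
d\exp\bigl(C\sqrt{\log d\,\log\log d}\,\bigr).
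\]
In particular,
\[ \lim_{d\to\infty}\frac{\log\log N(d)}{\log d}=1 . \]
The content of the theorem is the upper bound. It says that a Fano polyhedron
is determined by $d^{o(1)}$ bits per vertex. The lower bound is an elementary
count of iterated $\PP^2$-bundles, and we include it to show that the exponent
is sharp. We do not determine the exact order of $\log N(d)$, which we expect
to be $d\log d$.

As in \cite{bat5,bat}, we describe $P$ by linear relations among its vertices.
If one tries to count the polyhedra in this way, two obstacles appear:

i) a single relation may involve a positive proportion of all vertices, so
that writing down a basis of relations may take about $d^2$ bits;

ii) removing vertices from $P$ destroys smoothness, and passing to a toric
divisor destroys the Fano condition, so that there is no evident induction.

To overcome i), we use relations with {\em real} coefficients. We obtain them
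by averaging random relations, with an entropy argument similar to the one
used in discrepancy theory \cite{spencer}. They are short in a suitable
Euclidean norm, and the reverse Minkowski theorem of Regev and
Stephens-Davidowitz \cite{RSD} converts this into a count. To overcome ii), we
keep $P$ fixed and reveal its character lattice step by step. Each step costs
$d^{1+o(1)}$ bits and determines a proportion $d^{-o(1)}$ of the rank which is
still unknown.

Our choice of vertices of the dual polyhedron refines the special facets of
\cite{cas,obro} in the manner of the variational principle of Borwein and
Preiss \cite{BP}. Our Euclidean norms are found by optimizing a determinant,
following Lewis \cite{lewis}. We also use the covering theorem of Reis and
Rothvoss \cite{RR} and the ideas behind the canonical filtration of a lattice
\cite{grayson}.

\section{Fano polyhedra of large dimension}

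\subsection{The dual polyhedron}

\begin{dfn}
{\rm A {\bf Fano polyhedron} is a convex polyhedron $P\subset\R^d$ containing
$0$ in its interior such that the vertices of each facet form a basis of
$\Z^d$. We denote by $V$ its set of vertices and put $n=\#V$. We identify a
facet with its set of vertices.}
\end{dfn}

By \cite[Theorem 2.2.4]{bat}, $N(d)$ is the number of Fano polyhedra in $\R^d$
up to ${\rm GL}(d,\Z)$. By \cite{cas}, one has $d<n\le3d$.

For $p\in\R^V$ and $U\subset V$ we write $p(U)=\sum_{v\in U}p_v$. The vector
$(|p_v|)_{v\in V}$ is denoted by $|p|$, and inequalities between vectors are
understood coordinatewise. A {\bf relation} is a vector $R\in\R^V$ such that
$\sum_vR_vv=0$.

\begin{dfn}
{\rm Put
\[
M=\{(\langle u,v\rangle)_{v\in V}\,:\,u\in\Z^d\}\subset\Z^V,\qquad
Q=(\one+M_\R)\cap\R^V_{\ge0},
\]
where $\one=(1,\dots,1)$. We call $Q$ the {\bf dual polyhedron}. For $p\in Q$
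we put $Z(p)=\{v:p_v=0\}$ and denote by $G(p)$ the smallest face of $Q$
containing $p$.}
\end{dfn}

The sublattice $M$ is primitive of rank $d$, and it is orthogonal to all
relations. It determines $P$, because the vertices of $P$ are the coordinate
functions on $M$. The polyhedron $Q$ is an affine copy of the polar of $P$.
Hence $Z(p)$ is linearly independent and $\dim G(p)=d-\#Z(p)$. The vertices
$s$ of $Q$ are integral, and they correspond to the facets $F=Z(s)$ of $P$. In
particular,
\begin{equation}\label{outside}
\#(U\setminus F)\le s(U)\qquad\mbox{for every } U\subset V .
\end{equation}

\begin{prop}\label{tableau}
Let $s$ be a vertex of $Q$ and $F=Z(s)$. Write $v=\sum_{i\in F}a_{vi}\,i$ for
$v\in V$, and put $a^i=(a_{vi})_{v\in V}$. Then:

{\rm (i)} the vectors $a^i$ form a basis of $M$, and
$p=s+\sum_{i\in F}p_ia^i$ for all $p\in Q$;

{\rm (ii)} $s+a^i\in Q$ for all $i\in F$;

{\rm (iii)} $\sum_{i\in F}|a_{vi}|\le1+2ds_v$ for all $v\in V$.
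\end{prop}

\begin{proof}
Statement (i) holds because $F$ is a basis of $\Z^d$. The edge of $Q$ leaving
$s$ in the direction $a^i$ ends at an integral point, which gives (ii). Thus
$a_{vi}\ge-s_v$. Taking $p=\one$ in (i), we get $\sum_ia_{vi}=1-s_v$, and
(iii) follows.
\end{proof}

\begin{prop}\label{integral}
Let $y\in\R^V_{\ge0}$ satisfy $\sum_vy_vv\in\Z^d$. Then there exists
$y'\in\Z^V_{\ge0}$ such that $y-y'$ is a relation and $y'\cdot p\le y\cdot p$
for all $p\in Q$.
\end{prop}

\begin{proof}
The lattice point $\sum y_vv$ lies in the cone over some facet $F=Z(s)$. Let
$y'$ be its coordinate vector in the basis $F$, extended by zero. Since $y-y'$
is a relation, $(y-y')\cdot p$ is constant on $Q$. Its value at $s$ is
$y\cdot s\ge0$.
\end{proof}

From now on $n$ is assumed to exceed a sufficiently large absolute constant.
Logarithms are natural. We put
\[
D=\exp\sqrt{\log n\,\log\log n},\qquad k=\lceil2\log n/\log D\rceil,\qquad
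\tau_j=D^{-j}.
\]
All constants $C_i$, and all constants implied by $O(\cdot)$, are absolute.
{\em The notation $X\lesssim Y$ means $X\le D^{O(1)}Y$.} For every fixed $C$
we have
\begin{equation}\label{sizes}
\log^Cn\le D,\qquad D^C\le n,\qquad (C\log n)^k\le D^{5/2},\qquad
n^{-3}\le\tau_k\le n^{-2}.
\end{equation}

\subsection{Lattices and convex bodies}

For a lattice $E$ we denote by $\vol_E$ the volume on $E_\R$ for which $E$ has
covolume $1$. The determinant of a Euclidean lattice is its covolume. Quotients
by primitive sublattices carry the quotient norm. Any two sublattices satisfy
(see \cite{grayson})
\begin{equation}\label{submod}
\det(E'+E'')\det(E'\cap E'')\le\det E'\,\det E''.
\end{equation}
We shall use the following four known results. In them all ranks and
dimensions are at most $n$.

\begin{theo}[\cite{RSD}]\label{revmink}
Let $\Lambda$ be a Euclidean lattice all of whose sublattices have determinant
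at least $1$. Then for every $u\in\Lambda_\R$
\[ \sum_{x\in\Lambda+u}\exp\bigl(-C_0\|x\|^2\log^2n\bigr)\le\frac32 . \]
\end{theo}

This is stated in \cite{RSD} for $u=0$. By Poisson summation, the sum is
largest at $u=0$.

\begin{theo}[\cite{RR}]\label{cover}
Let $E$ be a lattice and $K\subset E_\R$ a convex body. Assume that
$\vol_{E'}(\varphi K)\ge\varepsilon^{\rk E'}$ for every surjection
$\varphi:E\to E'$ onto a nonzero lattice. Then
$E+C_0\varepsilon^{-1}(\log^3n)K=E_\R$.
\end{theo}

\begin{theo}[\cite{BF,carl,gluskin}]\label{hull}
If $w_1,\dots,w_n\in\R^q$ have length at most $1$, then the convex hull of
$\pm w_1,\dots,\pm w_n$ has volume at most $(C_0\sqrt{\log n}/q)^q$.
\end{theo}

\begin{theo}[\cite{tropp}]\label{chernoff}
Let $X$ be a sum of independent random positive semidefinite matrices, each of
operator norm at most $\varepsilon$. If $\|\Ex X\|\le\mu$, then
$\|X\|\ge8\mu$ with probability at most $n(e/8)^{8\mu/\varepsilon}$.
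\end{theo}

\subsection{Exposed vertices}

For $t,u\ge0$ put $h(t,u)=(\sqrt{t+1}-\sqrt{u+1})^2$. One has $h(t,0)\le t$,
and
\begin{gather}
h(t,u)\le2h(t,r)+2h(r,u),\qquad t\le2u+1+2h(t,u),\label{h1}\\
(t-u)^2\le4(u+1+|t-u|)\,h(t,u).\label{h2}
\end{gather}
The next lemma provides a vertex of $Q$ together with an affine function which
bounds the distance from this vertex.

\begin{lem}\label{expose}
Fix weights $\rho_v\ge1$ and put $H(x,y)=\sum_v\rho_vh(x_v,y_v)$. Let $G$ be a
face of $Q$, $p\in G$ and $r\in[0,n^{10}]^V$. Let $\ell$ be an affine function
such that $\ell\ge H(\cdot,r)$ on $G$ and $\ell(p)\le b\le n^{10}$. Then there
exist a vertex $s$ of $G$ and an affine function $\lambda$ such that
\[ \lambda(s)=0,\qquad\lambda(p)\le C_1b\log n, \]
and such that $\lambda\ge H(\cdot,s)$ and $\lambda\ge\ell-2b$ on $G$. In
particular, $\ell(s)\le2b$.
\end{lem}

\begin{proof}
Let $\psi$ be a concave function on $[0,\infty)$ with derivative
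$\psi'(t)=\max\{0,\log(n^{12}/(t+1))\}$. Put
$\beta(t,u)=\psi(u)+\psi'(u)(t-u)-\psi(t)$. Assume that $u+1\le n^{12}/2$.
Then
\[ \beta(t,u)=\int_{u+1}^{t+1}\log\frac{\min\{x,n^{12}\}}{u+1}\,dx. \]
If $(t+1)/(u+1)\in[1/2,2]$, then $\beta$ and $h$ are both of order
$(t-u)^2/(u+1)$. If this ratio is less than $1/2$, both are of order $u+1$. If
it exceeds $2$, then $h$ is of order $t+1$, and $\beta$ lies between constant
multiples of $t+1$ and of $(t+1)\log n$. So there is a constant $C\ge1$ with
\[ C^{-1}h(t,u)\le\beta(t,u)\le Ch(t,u)\log n\qquad(t\ge0). \]

Put $\widetilde H(x,y)=(C\log n)^{-1}\sum_v\rho_v\beta(x_v,y_v)$. The function
$\Phi=2\ell-\widetilde H(\cdot,r)$ is concave, and $\ell\le\Phi\le2\ell$ on
$G$. It attains its minimum on $G$ at a vertex $s$. Then
$H(s,r)\le\ell(s)\le\Phi(s)\le2b$, so that $s_v+1\le n^{12}/2$ by (\ref{h1}).

The function $\lambda_0=\Phi-\Phi(s)+\widetilde H(\cdot,s)$ is affine, because
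the terms $\psi(x_v)$ cancel. It vanishes at $s$. On $G$ it satisfies
$\lambda_0\ge\widetilde H(\cdot,s)\ge0$ and $\lambda_0\ge\ell-2b$. Moreover,
\[ \lambda_0(p)\le2b+H(p,s)\le2b+2H(p,r)+2H(s,r)\le8b. \]
We take $\lambda=(C^2\log n)\lambda_0$.
\end{proof}

\subsection{Projections of the dual polyhedron}

\begin{prop}\label{volume}
Let $U\subset V$ be linearly independent, let
$W=\{\Delta\in M:\Delta_v=0\mbox{ for }v\in U\}$, and let $\pi:W\to\Z^q$ be a
surjection with $q\ge1$. Assume that $p\in Q$ satisfies $p(V)\le2n$,
$p(U)\le q/D$, and $p_v\ge D^{-2}$ for all $v\notin\Span U$. Then
\[ \vol\,\pi\{\Delta\in W_\R:|\Delta|\le p\}\ge D^{-O(q)}. \]
\end{prop}

\begin{proof}
Consider the $V\times q$ matrices $S$ with columns in $W_\R$ whose rows
satisfy $\|S_v\|\le p_v$ for $v\notin\Span U$. The other rows vanish. Choose
such an $S$ with $|\det\pi S|$ maximal. By the method of Lagrange multipliers,
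there are numbers $\sigma_v\ge0$, nonzero only if $v\notin\Span U$ and
$u_v=S_v/p_v$ is a unit vector, such that
\[ {\rm tr}\bigl((\pi S)^{-1}\pi S'\bigr)=\sum_v\sigma_v\langle u_v,S'_v\rangle \]
for all matrices $S'$ with columns in $W_\R$. Taking first $S'=S$ and then
$S'$ of rank one, we obtain
\begin{equation}\label{kkt}
\sigma\cdot p=q,\qquad(\pi S)^{-1}\pi\Delta=\sum_v\sigma_v\Delta_vu_v
\quad(\Delta\in W_\R).
\end{equation}
In particular, $\sigma(V)\le D^2q$.

Put $\rho_v=1+nD$ for $v\in U$ and $\rho_v=1+n\sigma_v$ otherwise. Apply
\ref{expose} with $G=Q$, $r=0$, $\ell(x)=\rho\cdot x$ and $b=4nq$. The
resulting vertex $s$ satisfies $\sigma\cdot s\le8q$, $s(U)\le8q/D$ and
$s(V)\le8n^2$. Let $F=Z(s)$ and $I=F\setminus\Span U$. In the notation of
\ref{tableau}, put
\[
\alpha_v=\Bigl(\sum_{i\in I}a_{vi}^2\Bigr)^{1/2},\qquad
h_v=\sum_{i\in I}h(s_v+a_{vi},s_v).
\]
By \ref{tableau}(i),(ii),
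\[
nD^{-2}\sum_v\sigma_vh_v\le\sum_{i\in F}p_i\lambda(s+a^i)=\lambda(p)
\lesssim nq .
\]
By (\ref{h2}), $\alpha_v^2\le4(s_v+1+\alpha_v)h_v$, whence
$\alpha_v\le s_v+1+8h_v$. Therefore $\sum_v\sigma_v\alpha_v\lesssim q$.

Using the coordinates $\Delta_i$ $(i\in I)$, we identify $W$ with the
sublattice of $\Z^I$ defined by the equations $\sum_ia_{vi}\Delta_i=0$,
$v\in U\setminus F$. By (\ref{outside}) and \ref{tableau}(iii), there are at
most $8q/D$ equations, each of length at most $n^4$. Hence $\det W\le2^q$ in
the standard metric of $\R^I$. Since $\ker\pi\subset\Z^I$ has determinant at
least $1$, also $\det(W/\ker\pi)\le2^q$.

By (\ref{kkt}), the map $(\pi S)^{-1}\pi$ is a sum of maps of rank one with
norms at most $\sigma_v\alpha_v$. So the sum of its $q$ singular values is
$\lesssim q$, and their product is at most $D^{O(q)}$. This map sends
$W/\ker\pi$ onto $(\pi S)^{-1}\Z^q$. It follows that
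$|\det\pi S|\ge D^{-O(q)}$.

Finally, let $g$ be a standard Gaussian vector in $\R^q$. With probability at
least $1/2$ we have $|Sg|\le2\sqrt{\log n}\,p$. The density of $\pi Sg$ is at
most $|\det\pi S|^{-1}$. This gives the required volume.
\end{proof}

Let $M_0\subset M$ be a primitive sublattice and $\pi:M\to E=M/M_0$ the
projection. For $p\in Q$ we abbreviate $\pi(p-\one)$ to $\pi p$.

\begin{coro}\label{fewvertices}
Let $c=\rk E\ge1$ and $\Omega=\pi\{p\in Q:p(V)\le2n\}$. Then the vertices $s$
of $Q$ with $s(V)\le20n$ have at most $D^{O(c)}\vol_E\Omega$ different images
in $E$.
\end{coro}

\begin{proof}
The body $\Omega$ contains $\pi\{\Delta\in M_\R:|\Delta|\le\one\}$. Apply
\ref{volume} with $p=\one$ and $U=\emptyset$ to every quotient of $E$. By
\ref{cover}, $E+t\Omega=E_\R$ for some $t\lesssim1$, so $t\Omega$ contains a
measurable fundamental domain of $E$. The points $\pi s$ lie in
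$E\cap20\Omega$. The corresponding translates of the fundamental domain are
disjoint and lie in $(20+t)\Omega$.
\end{proof}

\section{Enumeration of $d$-dimensional Fano polyhedra}

\subsection{Points with many small coordinates}

\begin{dfn}
{\rm Let $1\le m\le n/2$ be a real number. A pair $(p,A_0)$ is called
{\bf $m$-admissible} if $p\in Q$, the set $A_0\subset V$ is linearly
independent, and
\[ p(V)\le4n,\qquad\#A_0\ge d-m,\qquad p(A_0)\le m. \]}
\end{dfn}

We shall move such a point towards a vertex of $Q$, keeping at each scale a
basis on which all coordinates are small. Here and below, a {\em basis}
$B\subset V$ is a basis of $\R^d$. It need not generate $\Z^d$.

\begin{prop}\label{nest}
For every $m$-admissible pair $(p,A_0)$ there exist a vertex $s$ of $G(p)$ with
$s(V)\le20n$, a set $A\subset A_0\cap Z(s)$ with $\#A\ge d-21m$, bases
$B_0,\dots,B_k$ containing $A$, and points $p^0,\dots,p^k\in Q$, such that for
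all $j$:

{\rm (i)} $p^j_v=\tau_jp_v$ for $v\in A$;

{\rm (ii)} $p^j(B_j)\le\tau_jm$ and $s(B_j)\le D^3\tau_jm$;

{\rm (iii)} $\sum_vh(p^j_v,s_v)\le D^3\tau_jn$.
\end{prop}

\begin{proof}
We use \ref{expose} with $G=G(p)$ and all weights equal to $1$. Put
$b_j=5n(2C_1D^{-1}\log n)^j$, so that $b_{j+1}\le b_j/2$ and
$\tau_jn\le b_j/5$. We start with $\tilde p^0=p$, $s^{-1}=0$ and
$\lambda_{-1}(x)=x(V)$. At step $j$ we are given a point $\tilde p^j\in G$, a
linearly independent set $A_j$ and an affine function
$\lambda_{j-1}\ge H(\cdot,s^{j-1})$ on $G$ such that
\[
\tilde p^j(A_j)\le\tau_jm,\qquad\lambda_{j-1}(\tilde p^j)\le\tfrac45b_j,
\qquad s^{j-1}(V)\le20n .
\]

Let $p^j$ be a vertex of the polyhedron
$\{x\in G:x_v=\tilde p^j_v\mbox{ for }v\in A_j\}$ at which $\lambda_{j-1}$ is
minimal. No nonzero element of $M_\R$ vanishes on $A_j\cup Z(p^j)$, since
$p^j$ is a vertex. So there is a basis $B_j$ with
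$A_j\subset B_j\subset A_j\cup Z(p^j)$, and $p^j(B_j)\le\tau_jm$. Put
\[ \ell_j(x)=\lambda_{j-1}(x)+\frac nm\,x(B_j). \]
Then $\ell_j(p^j)\le b_j$. Applying \ref{expose} to $\ell_j$, $p^j$ and
$r=s^{j-1}$, we obtain a vertex $s^j$ and an affine function $\lambda_j$. Put
\[ \tilde p^{j+1}=s^j+D^{-1}(p^j-s^j),\qquad A_{j+1}=B_j\cap Z(s^j). \]
Then $\tilde p^{j+1}(A_{j+1})\le\tau_{j+1}m$ and
$\lambda_j(\tilde p^{j+1})\le b_{j+1}/2$. Moreover, $\ell_j(s^j)\le2b_j$, and
$\ell_i\le2b_i+\lambda_i\le2b_i+\ell_{i+1}$ on $G$ for $i<j$. Hence
\begin{equation}\label{telescope}
\ell_i(s^j)\le4b_i\qquad(0\le i\le j).
\end{equation}
The case $i=0$ gives $s^j(V)\le20n$, so the construction can be continued.

Take $s=s^k$ and $A=A_0\cap\dots\cap A_{k+1}$. By (\ref{outside}),
$\#(A_j\setminus A_{j+1})\le s^j(B_j)\le2b_jm/n$. The sum of these numbers is
at most $20m$, so $\#A\ge d-21m$. Statement (i) follows by induction on $j$.
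By (\ref{telescope}) and (\ref{h1}), we have $s(B_j)\le4b_jm/n$ and
\[
H(p^j,s)\le2H(p^j,s^{j-1})+2H(s,s^{j-1})\le2\ell_j(p^j)+2\ell_j(s)\le10b_j .
\]
Since $10b_j\le D^3\tau_jn$ by (\ref{sizes}), we get (ii) and (iii).
\end{proof}

\begin{dfn}
{\rm For each $m$-admissible pair fix a choice of the data in \ref{nest}. The
{\bf type} of the pair consists of the facet $F=Z(s)$, the sets
$A,B_0,\dots,B_k$, and the integers
\[
\lfloor n^{10}(\tau_j^{-1}p^j_v-p_v)\rfloor\qquad
(0\le j\le k,\ v\in F\setminus A).
\]}
\end{dfn}

\begin{lem}\label{types}
{\rm (i)} If either $F$ or $A_0$ is fixed, then at most $n^{O(km)}$ types
occur.

{\rm (ii)} If $p$ and $\hat p$ belong to pairs of the same type, then for all
$j$
\[ |p-\hat p|\le\tau_j^{-1}(p^j+\hat p^j)+n^{-7}\one . \]
\end{lem}

\begin{proof}
(i) The set $A$ is obtained from $F$, and also from $A_0$, by removing at most
$21m$ elements. Each of $F,B_0,\dots,B_k$ is obtained from $A$ by adding at
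most $21m$ elements. There are at most $21m(k+1)$ integers in the type. They
are bounded by $n^{O(1)}$, by \ref{nest}(iii) and (\ref{h1}).

(ii) The vector $\tau_j^{-1}(p^j-\hat p^j)-(p-\hat p)$ lies in $M_\R$. It
vanishes on $A$, and its coordinates on $F\setminus A$ have absolute value at
most $n^{-10}$. By \ref{tableau}(iii), all its coordinates have absolute value
at most $n^{-7}$.
\end{proof}

\subsection{Random relations}

Let $1/n\le\theta\le1/2$ and $J\subset V$. We use the following norm on $\R^J$:
\[
\|t\|_\theta=\min_{t=t'+t''}\bigl(\|t'\|_1+\theta^{-1/2}\|t''\|_2\bigr)
=\max\{t\cdot\varphi:\|\varphi\|_\infty\le1,\ \theta\|\varphi\|_2^2\le1\}.
\]
It does not increase when coordinates are deleted. Let $z\in\{0,1\}^J$ be a
random vector with independent coordinates of mean $\theta$.

\begin{lem}\label{moment}
If $g$ is a function of $z$ with $|g|\le n^2$, then
\[ \|\Ex[g\,(z-\theta\one)]\|_\theta\le12\,(\Ex|g|+n^{-10})\log n . \]
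\end{lem}

\begin{proof}
Let $\varphi$ be as above and $X=\varphi\cdot(z-\theta\one)$. Since
$e^x\le1+x+x^2$ for $|x|\le1$, we have $\Ex e^{\pm X}\le e$. Hence
$\Ex|gX|\le t\,\Ex|g|+2e^{1-t}n^2$ for every $t>0$. Take $t=12\log n$.
\end{proof}

\begin{prop}\label{peel}
Let $s$ be a vertex of $Q$ with $s(V)\le20n$. Let $L\ge1$, put
$U=\{v:s_v<L\}$, and let $J$ be a nonempty subset of $\{v:L\le s_v<2L\}$.
Assume that $B\subset V$ is a basis with $s(B)\le\theta s(J)/D$. Then there
exist a subset $J_1\subset J$ with $\#J_1\ge\#J/64$, a vector
$\sigma\in[n^{-10},3D^2n]^V$ and real numbers $T_{xv}$ such that
\[
x=\sum_{v\in U\cup(J\setminus J_1)}T_{xv}\,v\quad(x\in J_1),\qquad
\|(T_{xv})_{x\in J_1}\|_\theta\le\sigma_v/\theta,
\]
and
\[
\sigma\cdot p\le2D^2\bigl(\theta p(J)+p(B)\bigr)+n^{-9}p(V)
\qquad\mbox{for all }p\in Q .
\]
\end{prop}

\begin{proof}
{\sc Step 1.} {\em A random relation.} Extend $z$ by zero to $V$. There is a
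vector $f\in[0,1)^V$ supported on $B$ such that $y=D^{-1}z+f$ satisfies
$\sum y_vv\in\sum_{v\in B}\Z v\subset\Z^d$. Let $y'=y'(z)$ be given by
\ref{integral}. Taking $p=\one$ there, we see that $y'(V)\le y(V)\le2n$. Put
\[ \sigma_v=D^2\bigl(\Ex(y_v+y'_v)+n^{-10}\bigr). \]
This vector lies in the required range. It satisfies the required bound for
$\sigma\cdot p$, because $y'\cdot p\le y\cdot p$.

For each $v\in B\setminus U$, round $f_v$ down to a multiple $\hat f_v$ of
$n^{-20}$, and put $\hat f_v=0$ for the other $v\notin U$. For each
$v\in B\setminus U$, add to $y-y'$ the relation
$v-\sum_{i\in Z(s)}a_{vi}\,i=0$ multiplied by $\hat f_v-f_v$. Since
$Z(s)\subset U$, we obtain by \ref{tableau}(iii) a relation $R$ such that
\begin{equation}\label{R}
R_v=D^{-1}z_v+\hat f_v-y'_v\quad(v\notin U),\qquad
|R_v|\le y_v+y'_v+n^{-10}\quad(v\in V).
\end{equation}

{\sc Step 2.} {\em The variable $Y=(\hat f_v,y'_v)_{v\notin U}$ has small
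entropy.} Put $\nu=4\theta\,\#J/D$, so that $\nu\ge n^{-2}$. We have
\[ L\,\Ex y'(V\setminus U)\le\Ex(y\cdot s)\le2\theta s(J)/D\le L\nu . \]
Comparison with a product of geometric distributions of ratio $n^{-3}$ shows
that $(y'_v)_{v\notin U}$ has entropy at most $3\nu\log n+2n^{-2}$. Also
$\#(B\setminus U)\le s(B)/L\le\nu/2$, so $\hat f$ has entropy at most
$10\nu\log n$. Thus the entropy of $Y$ is at most $15\nu\log n$.

The $z_x$ are independent, so the sum of the mutual informations $I(z_x;Y)$ is
at most the entropy of $Y$. Hence $I(z_x;Y)\le120\,\theta D^{-1}\log n$ for all
$x$ in a set $J_0\subset J$ with $\#J_0\ge\#J/2$. Put $\bar z=\Ex[z\,|\,Y]$.
Relative entropy dominates squared Hellinger distance, so
$\Ex(\sqrt{\bar z_x}-\sqrt\theta)^2\le I(z_x;Y)$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{posterior}
\Ex|\bar z_x-\theta|\le\sqrt{4\theta\,I(z_x;Y)}\le\theta D^{-1/3}
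\qquad(x\in J_0).
\end{equation}

{\sc Step 3.} {\em Choice of $J_1$.} Put $\theta'=\theta(1-\theta)$, and let
$\theta'\Gamma$ be the covariance matrix of $\bar z$. Then $\Gamma$ is positive
semidefinite of norm at most $1$. Its column with index $x$ is
$\Ex[(\bar z_x-\theta)(z-\theta\one)]/\theta'$. For $x\in J_0$, it follows
from (\ref{posterior}) and \ref{moment} that $\Gamma_{xx}\le2D^{-1/3}$ and that
this column has $\|\cdot\|_\theta$-norm at most $1/2$.

Put each element of $J_0$ into $J_1$ independently with probability $1/16$,
and let $\Gamma_1$ be the corresponding principal submatrix of $\Gamma$. If
$\gamma_x$ denote the columns of $\Gamma^{1/2}$, then
$\|\gamma_x\|^2=\Gamma_{xx}$ and
$\|\Gamma_1\|=\|\sum_{x\in J_1}\gamma_x\gamma_x^{\top}\|$. By \ref{chernoff},
the probability that $\|\Gamma_1\|\ge1/2$ is at most
$n(e/8)^{D^{1/3}/4}<1/32$. On the other hand, $\#J_1\ge\#J_0/32$ with
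probability at least $1/32$, because $\#J_1/\#J_0\le1$ has mean $1/16$. So we
can fix $J_1$ with $\#J_1\ge\#J/64$ and $\|\Gamma_1\|\le1/2$. For $t=t'+t''$ we
then have
\[
\|\Gamma_1t\|_\theta\le\tfrac12\|t'\|_1+\tfrac12\theta^{-1/2}\|t''\|_2 .
\]
Therefore $({\rm Id}-\Gamma_1)^{-1}$ has norm at most $2$ with respect to
$\|\cdot\|_\theta$.

{\sc Step 4.} {\em Averaging.} For $x\in J_1$ consider the relation
\[
R^x=\frac D{\theta'}\,\Ex\bigl[(z_x-\bar z_x)R\bigr]
=\frac D{\theta'}\,\Ex\bigl[(z_x-\theta)(R-\Ex[R\,|\,Y])\bigr].
\]
The variable $z_x-\bar z_x$ is orthogonal to all functions of $Y$. So by
(\ref{R}) we have $R^x_v=0$ for $v\notin U\cup J$, and
$R^x_v=({\rm Id}-\Gamma)_{xv}$ for $v\in J$. By the second expression for
$R^x$, (\ref{R}) and \ref{moment}, every $v\in V$ satisfies
\[
\|(R^x_v)_{x\in J_1}\|_\theta\le\frac D{\theta'}\cdot
\frac{36\,\sigma_v\log n}{D^2}\le\frac{\sigma_v}{2\theta}.
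\]
It remains to put
$(T_{xv})_{x\in J_1}=-({\rm Id}-\Gamma_1)^{-1}(R^x_v)_{x\in J_1}$.
\end{proof}

\subsection{Layered presentations}

\begin{dfn}
{\rm A {\bf layered presentation} of $P$ with parameter $\theta$ consists of a
facet $F$, a vector $\sigma\in[n^{-10},n^2]^V$, a partition of $V\setminus F$
into {\bf layers} $J^1,\dots,J^l$ with $l\le D$, and equalities
\[
x=\sum_{v\in U^i}T_{xv}\,v\quad(x\in J^i),\qquad
\mbox{where }U^i=F\cup J^1\cup\dots\cup J^{i-1},
\]
such that $\|(T_{xv})_{x\in J^i}\|_\theta\le\sigma_v/\theta$ for all $i$ and
all $v\in U^i$.}
\end{dfn}

\begin{prop}\label{layers}
For each type of $m$-admissible pairs there exists a layered presentation with
$\theta=m/n$ such that $\sigma\cdot|p-\hat p|\lesssim m$ whenever $p$ and
$\hat p$ belong to pairs of this type.
\end{prop}

\begin{proof}
Let $F=Z(s)$ and $B_0,\dots,B_k$ be given by the type. Divide $V\setminus F$
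into the classes $\{v:L\le s_v<2L\}$, where $L=1,2,4,\dots$ and $L\le20n$. Let
$J$ be a nonempty subset of one class, and let $j$ be the least integer with
$\tau_j\le s(J)/(D^4n)$. Since $1\le s(J)\le20n$, we have $1\le j\le k$ and
$s(J)\le D^5\tau_jn$. By \ref{nest}(ii), $s(B_j)\le\theta s(J)/D$. So
\ref{peel} applies to $J$ and $B_j$. It gives a subset $J_1$ and a vector which
we denote by $\sigma^J$.

By \ref{nest}(iii) and (\ref{h1}), we have $p^j(V)\lesssim n$ and
\[ p^j(J)\le3s(J)+2D^3\tau_jn\lesssim\tau_jn . \]
Together with $p^j(B_j)\le\tau_jm$ this gives
$\sigma^J\cdot p^j\lesssim\tau_jm$. The same holds for $\hat p^j$. By
\ref{types}(ii), $\sigma^J\cdot|p-\hat p|\lesssim m$.

Start with $J$ equal to the whole class, and replace $J$ repeatedly by
$J\setminus J_1$. The class is exhausted in $O(\log n)$ steps. The removed sets
$J_1$ are our layers, and there are $O(\log^2n)$ of them. We order them by
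increasing $L$, and within each class in the order opposite to that of their
removal. Finally, we let $\sigma$ be the sum of the vectors $\sigma^J$.
\end{proof}

\begin{prop}\label{largeball}
Let $M_0\subset M$ be a primitive sublattice such that $E=M/M_0$ has rank
$c\ge D^2$. Then there exist a layered presentation with $c/\theta\lesssim n$
and a primitive sublattice $E_1\subset E$ of rank $q\ge c/D$ such that the body
\[ K=\pi\{\Delta\in M_\R:\sigma\cdot|\Delta|\le1\}\cap(E_1)_\R \]
satisfies $\vol_{E_1}K\ge D^{-O(q)}c^{-q}$.
\end{prop}

\begin{proof}
Number the vertices of $P$, and order the points $x\in Q$ lexicographically by
$(x(V),x_1,\dots,x_n)$. Let $\Omega$ be as in \ref{fewvertices}. For
$\xi\in\Omega$ let $p=p(\xi)$ be the least point of $Q$ with $\pi p=\xi$. Then
$p(V)\le2n$, and $\pi$ is injective on the direction space of $G(p)$. Hence
$\#Z(p)\ge d-c$. Extend $Z(p)$ to a maximal linearly independent subset
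$U=U(\xi)$ of $\{v:p_v<D^{-2}\}$. Then $p(U)\le c/D^2$. We distinguish two
cases.

{\sc Case I}: {\em $\#U(\xi)\ge d-c/D$ for all $\xi\in\Omega$.} Put $m=c/D$
and $E_1=E$. All pairs $(p(\xi),U(\xi))$ are $m$-admissible.

Every vertex $s$ of $G(p(\xi))$ is the least point of its own fibre. Indeed,
if $x\in Q$ were a smaller point with $\pi x=\pi s$, then
$p(\xi)+\varepsilon(x-s)$ would be a smaller point of $Q$ over $\xi$ for small
$\varepsilon>0$. So $s$ is determined by $\pi s$. Since $n^{O(km)}\le2^c$, it
follows from \ref{fewvertices} and \ref{types}(i) that these pairs have at most
$D^{O(c)}\vol_E\Omega$ types. For one of the types, the corresponding points
$\xi$ therefore form a set of outer measure at least $D^{-O(c)}$. For the
presentation given by \ref{layers}, a translate of this set lies in
$D^{O(1)}mK$. This proves the statement.

{\sc Case II}: {\em $q=d-\#U(\xi)>c/D$ for some $\xi$.} Fix this $\xi$. The
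lattice $W=\{\Delta\in M:\Delta_v=0\mbox{ for }v\in U\}$ has rank $q$, and
$\pi$ is injective on $W$ because $U\supset Z(p)$. Let $E_1$ be the saturation
of $\pi W$. The polyhedron
\[ \{x\in p+W_\R:x_v\ge D^{-2}\mbox{ for all }v\notin\Span U\} \]
contains $p$ and is contained in $Q$. Let $p^*$ be a vertex of it with
$p^*(V)\le2n$. Then $U$ extends to a basis $A_0$ by adding $q$ elements $v$
with $p^*_v=D^{-2}$. At most $c$ elements of $A_0$ lie outside $Z(p)$, so
$p^*(A_0)\le c/D^2\le q/D$.

By \ref{volume}, the set of $\Delta\in W_\R$ with $|\Delta|\le p^*$ has
$\vol_W$ at least $D^{-O(q)}$. For these $\Delta$ the pairs $(p^*+\Delta,A_0)$
are $m$-admissible with $m=2c/D^2$. By \ref{types}(i), they have at most
$n^{O(km)}\le2^q$ types. So for one type the points $\pi\Delta$ form a subset
of $(E_1)_\R$ of outer measure at least $D^{-O(q)}$. We conclude by
\ref{layers} as in Case I.
\end{proof}

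\subsection{Choice of a Euclidean norm}

A vector $\omega\in\R^V_{>0}$ defines the quadratic form
$\sum_v\Delta_v^2/\omega_v$ on $M$. We call the induced quotient norm on
$E=M/M_0$ the {\bf $\omega$-norm}.

\begin{prop}\label{norm}
Let $c=\rk E\ge D^2$. Assume that all nonzero vectors of $\Z^V/M_0$ have length
at least $n^{-3}$ in the quotient of the standard norm. Then there exist a
layered presentation with $c/\theta\lesssim n$, integral powers of two
$\omega_v\in[n^{-6},n^{21}]$ and $\kappa$ with $1\le\kappa\lesssim1$, and a
sublattice $E_*\subset E$ with $c\lesssim\rk E_*$, such that:

{\rm (i)} $\sum_v\sigma_v^2\omega_v\le c$;

{\rm (ii)} every nonzero torsion-free quotient $E'$ of $E_*$ satisfies
$\det E'<\kappa^{\rk E'}$ in the $\omega$-norm.
\end{prop}

\begin{proof}
Take the presentation, $E_1$, $q$ and $K$ from \ref{largeball}. For
$\mu\in\R^V_{>0}$ define a quadratic form on $(E_1)_\R$ by
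\[
g(\xi)=\min\Bigl\{\sum_v\sigma_v^2\Delta_v^2/\mu_v\,:\,
\Delta\in M_\R,\ \pi\Delta=\xi\Bigr\}.
\]
The minimum is attained at a point $\Delta(\xi)$ depending linearly on $\xi$.
Define $w_v\in(E_1)_\R$ by $g(w_v,\xi)=\sigma_v\Delta(\xi)_v/\mu_v$, where
$g(\cdot,\cdot)$ is the associated bilinear form. Then
\[
g(\xi)=\sum_v\mu_v\,g(w_v,\xi)^2,\qquad
\frac{\partial g(\xi)}{\partial\mu_v}=-g(w_v,\xi)^2 .
\]
Taking traces, we obtain $\sum_v\mu_vg(w_v)=q$ and
$\partial\log\det g/\partial\mu_v=-g(w_v)$.

On the open simplex $\mu(V)=1$ the function $\log\det g$ is bounded below. So
$\log\det g-n^{-1}\sum_v\log\mu_v$ attains a minimum there. At this minimum
$g(w_v)+1/(n\mu_v)$ does not depend on $v$. Summing with the weights $\mu_v$,
we see that the common value is $q+1$. Hence $g(w_v)\le q+1$ and
$\mu_v\ge1/(n(q+1))$.

Let $\Delta\in M_\R$ and $\pi\Delta\in(E_1)_\R$. The vectors $\Delta(\xi)$ are
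orthogonal to $M_0$ for the form $\sum\sigma_v^2\Delta_v^2/\mu_v$. This gives
$\pi\Delta=\sum_v\sigma_v\Delta_vw_v$. Thus $K$ lies in the convex hull of the
vectors $\pm w_v$. Comparing \ref{hull} with \ref{largeball}, we find that the
covolume of $E_1$ with respect to $g$ is at most $D^{O(q)}c^{q/2}$.

Let $\omega_v$ be the largest power of two not exceeding $c\mu_v/\sigma_v^2$.
It lies in the required range, and (i) holds. On $E_1$ the square of the
$\omega$-norm is at most $2g/c$. So we can choose $\kappa\lesssim1$ with
$\det E_1\le(\kappa/2)^q$ in the $\omega$-norm.

Among the sublattices $E'\subset E$ minimizing $\kappa^{-\rk E'}\det E'$, let
$E_*$ be one of least rank. Then (ii) holds, and the minimum is at most
$2^{-q}$. All nonzero vectors of $E$ have $\omega$-norm at least $n^{-14}$. By
Minkowski's theorem, $\det E_*\ge n^{-15\rk E_*}$. It follows that
$n^{16\rk E_*}\ge2^q$, whence $c\lesssim\rk E_*$.
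\end{proof}

\subsection{The number of Fano polyhedra}

Let $\mathcal M$ be the set of all lattices $M\subset\Z^n$ coming from
$d$-dimensional Fano polyhedra with $n$ numbered vertices.

\begin{prop}\label{step}
Let $M_0\subset\Z^n$ be a primitive sublattice of rank $d-c$, where $c\ge1$.
Then there is a list of at most $\exp(D^{O(1)}n)$ primitive sublattices
$M'\supset M_0$ of $\Z^n$ with $c\lesssim\rk M'/M_0$, such that every
$M\in\mathcal M$ containing $M_0$ contains a member of the list.
\end{prop}

\begin{proof}
Since $\one\in Q$, there is always a vertex $s$ of $Q$ with $s(V)\le n$. By
\ref{tableau}(iii), the corresponding relations $v-\sum_ia_{vi}\,i=0$ have
length at most $n^3$. They span the orthogonal complement of $M$.

{\sc Case I}: {\em $c<D^2$.} One of the vectors $a^i$ does not belong to $M_0$.
We adjoin it to $M_0$ and saturate. There are at most $(2n^3+1)^n$
possibilities.

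{\sc Case II}: {\em some $\Delta\in\Z^n\setminus M_0$ has distance less than
$n^{-3}$ from $(M_0)_\R$.} The scalar product of $\Delta$ with each of the
above relations is an integer of absolute value less than $1$. So $\Delta$
belongs to every $M\in\mathcal M$ containing $M_0$, and a list with one member
suffices.

{\sc Case III}: {\em neither of the above holds.} For each $M$ choose the data
of \ref{norm}. There are $\exp(O(n\log n))$ possibilities for $\omega$,
$\kappa$ and the sets of indices $F,J^1,\dots,J^l$. We fix one of them.

The projection to the coordinates in $F$ identifies $M$ with $\Z^F$. The
sublattice $M_0\subset\Z^F$ and the quotient $E$ are now known. Each vertex of
$P$ is an integral linear function on $\Z^F$, whose restriction to $M_0$ is
known. We shall construct primitive sublattices
\[ \Z^F=M^0\supset M^1\supset\dots\supset M^l\supset M_0 \]
such that $E^i=M^i/M_0$ contains $E_*$. We shall show that, once $M^{i-1}$ and
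the restrictions of the elements of $U^i$ to $M^{i-1}$ are known, $M^i$ is
determined, and there are at most $\exp(D^{O(1)}n)$ possibilities for the
restrictions of the elements of $J^i$ to $M^i$. After $l\le D$ steps all $n$
coordinate functions on $M^l$ are known, and we can take $M'=M^l$.

Give $M^{i-1}$ the known quadratic form $\sum_{v\in U^i}\Delta_v^2/\omega_v$.
It is positive definite, since $F\subset U^i$. Choose by a fixed rule a
sublattice $E^i\subset E^{i-1}$ minimizing $\kappa^{-\rk E^i}\det E^i$ for the
quotient norm. It is primitive. This quotient norm does not exceed the
$\omega$-norm, so \ref{norm}(ii) holds for it as well. If $E_*$ were not
contained in $E^i$, then (\ref{submod}) would show that $E^i+E_*$ gives a
smaller value. Hence $E_*\subset E^i$.

Let $\Lambda$ be the dual lattice of $E^i$. A primitive sublattice
$\Lambda'\subset\Lambda$ with annihilator $E'\subset E^i$ satisfies
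\[ \det\Lambda'=\det E'/\det E^i\ge\kappa^{-\rk\Lambda'}. \]
So \ref{revmink} applies to $\kappa\Lambda$.

Identify $E^i_\R$ with the orthogonal complement of $M_0$ in $M^i_\R$. For
$v\in V$ let $\bar v\in\Lambda_\R$ be the restriction of $v$ to this subspace.
For $x\in J^i$ the vector $\bar x$ lies in a known translate of $\Lambda$, and
it determines the restriction of $x$ to $M^i$. The vectors $\bar v$
$(v\in U^i)$ are known. By the definition of the quadratic form,
\[
\sum_{v\in U^i}\frac{\|\bar v\|^2}{\omega_v}=\rk E^i\le c,\qquad
\Bigl\|\sum_{v\in U^i}t_v\bar v\Bigr\|^2\le\sum_{v\in U^i}\omega_vt_v^2
\quad(t_v\in\R).
\]

In the following sums $x$ runs over $J^i$, and $v$ runs over the elements of
$U^i$ with $\bar v\ne0$. Write $T_{xv}=T'_{xv}+T''_{xv}$, where
$\sum_x|T'_{xv}|\le\sigma_v/\theta$ and
$\sum_x(T''_{xv})^2\le\sigma_v^2/\theta$. Put $X=c/\theta\lesssim n$. By
\ref{norm}(i) and the Cauchy--Schwarz inequality,
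\[
\sum_x\Bigl\|\sum_vT''_{xv}\bar v\Bigr\|^2\le X,\qquad
\sum_{x,v}|T'_{xv}|\,\|\bar v\|\le X .
\]
Round the numbers $T'_{xv}\|\bar v\|$ independently to adjacent integers
$\zeta_{xv}$, preserving their means. Both $\Ex|\zeta_{xv}|$ and the variance
of $\zeta_{xv}$ are at most $|T'_{xv}|\,\|\bar v\|$. So for some outcome
\[
\sum_{x,v}|\zeta_{xv}|+\sum_x\Bigl\|\sum_v\Bigl(T'_{xv}-
\frac{\zeta_{xv}}{\|\bar v\|}\Bigr)\bar v\Bigr\|^2\le2X .
\]
Since $\bar x=\sum_vT_{xv}\bar v$, it follows that
\[
\sum_x\Bigl\|\bar x-\sum_v\zeta_{xv}\frac{\bar v}{\|\bar v\|}\Bigr\|^2\le6X .
\]
There are at most $(2n^2+1)^{2X}$ possibilities for the integers $\zeta_{xv}$.
For each of them, multiply the inequalities of \ref{revmink} over $x\in J^i$.
This shows that at most $(3/2)^n\exp(6C_0\kappa^2X\log^2n)$ families
$(\bar x)_{x\in J^i}$ satisfy the last inequality. The product of the two
bounds is at most $\exp(D^{O(1)}n)$.
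\end{proof}

For the opposite estimate we use generalized Bott manifolds (see \cite{suyama}
for a description of those which are Fano).

\begin{prop}\label{lower}
One has $N(d)\ge(r-1)!/12^r$, where $r=\lfloor d/2\rfloor\ge1$.
\end{prop}

\begin{proof}
Let $d=2r$. For each $j<r$ choose integers with $j<\alpha_j\le\beta_j\le r$.
There is an iterated $\PP^2$-bundle whose primitive relations are
\[
x_j+y_j+z_j=x_{\alpha_j}+x_{\beta_j}\quad(1\le j<r),\qquad x_r+y_r+z_r=0,
\]
where $x_1,y_1,\dots,x_r,y_r$ is a basis of $\Z^d$. All these relations have
positive degree, so the manifold is Fano by \cite[Proposition 2.3.6]{bat}. The
number of choices is $r!\,(r-1)!/2^{r-1}$. A choice is recovered from the
polyhedron together with an ordering of its $r$ primitive collections and of
the elements of each of them. So each isomorphism class occurs at most
$6^rr!$ times. For odd $d$ the same count applies to the products with
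$\PP^1$.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
There is an absolute constant $C$ such that, for all $d\ge3$, the number $N(d)$
of smooth toric Fano $d$-folds up to isomorphism satisfies
\[
\tfrac12\,d\log d-Cd\;\le\;\log N(d)\;\le\;
d\exp\bigl(C\sqrt{\log d\,\log\log d}\,\bigr).
\]
In particular, $N(d)=\exp(d^{1+o(1)})$.
\end{theo}

\begin{proof}
The lower bound follows from \ref{lower}. Since each $N(d)$ is finite, it
suffices to prove the upper bound for large $d$. Fix $n$ with $d<n\le3d$. Start
with $M_0=0$ and apply \ref{step} repeatedly. Each application multiplies $c$
by a factor of at most $1-D^{-O(1)}$. So every $M\in\mathcal M$ is reached
after $D^{O(1)}$ steps, and $\#\mathcal M\le\exp(D^{O(1)}n)$. Since $M$
determines $P$, it remains to sum over $n$.
\end{proof}

\begin{rem}
{\rm By \ref{lower}, no upper bound of the form $C^d$, as asked for in
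\cite[Problem 2.2]{moraga}, can hold. We expect that $\log N(d)=O(d\log d)$,
but our proof does not give this. The factor
$\exp(C\sqrt{\log d\,\log\log d})$ comes from \ref{nest}: a factor $O(\log n)$
is lost at each of the $k$ scales, and $D$ is chosen to balance this loss
against the ratio of consecutive scales.}
\end{rem}

\section{Table of the numbers $N(d)$}

For comparison with Theorem \ref{main} we collect the known values. The third
column is rounded to two decimal places.

\begin{center}
\begin{tabular}{|c|r|c|l|}\hline
$d$ & $N(d)$ & $\log N(d)/(d\log d)$ & source\\ \hline
2 & 5 & 1.16 & classical\\ \hline
3 & 18 & 0.88 & \cite{bat1,wat}\\ \hline
4 & 124 & 0.87 & \cite{bat,sato}\\ \hline
5 & 866 & 0.84 & \cite{KN}\\ \hline
6 & 7\,622 & 0.83 & \cite{obro}\\ \hline
7 & 72\,256 & 0.82 & \cite{obro}\\ \hline
8 & 749\,892 & 0.81 & \cite{obro,LP}\\ \hline
9 & 8\,229\,721 & 0.81 & \cite{LP}\\ \hline
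10 & 94\,938\,790 & 0.80 & \cite{CP}\\ \hline
\end{tabular}
\end{center}

\end{document}
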